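\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\ADNB}{\textbf{ADNB}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Minimum Cuts, Their Averages,\\ and the Arrow-Debreu Nash Bargaining Game}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Vazirani showed that polynomially many max-flow computations suffice to decide whether an instance of the Arrow-Debreu Nash bargaining game, \ADNB, is feasible, and to find either its exact solution or a proof of infeasibility. We give a short, self-contained proof of this theorem by means of a new algorithm.

The algorithm is a single loop that stores one weight per agent. It finds a most over-demanded set of goods for each tolerance on the equality constraints, and updates the weights by averaging the corresponding cuts. Two inequalities show that the product of the weights grows quickly, whether or not the instance is feasible. For $n$ agents, $g$ goods and utilities at most $U$, the algorithm makes $O(n^3g(n\log U+\log(2ng)))$ max-flow computations, a factor $n$ below the original bound.
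\end{abstract}

\section{Introduction}

In the game \ADNB, $n$ agents with linear utilities divide $g$ goods according to Nash's bargaining solution \cite{Nash}. The game is infeasible if no allocation gives every agent more than her disagreement utility, so an algorithm faces both a decision problem and a search problem. The main theorem of Vazirani \cite{Vaz} is that both can be solved with
\begin{equation}\label{eq.old}
O\bigl(n^4g(\log n+n\log U+\log C+g\log\mu)\bigr)
\end{equation}
max-flow computations. Here $U$ is the largest utility coefficient, $C$ is the largest disagreement utility, and $1/\mu$ is a lower bound on the equilibrium prices of the Fisher market with the same utilities and unit budgets.

We prove this theorem with a different algorithm and the bound $O(n^3g(n\log U+\log(2ng)))$; see Theorem \ref{thm.main}. The $g$ Fisher prices sum to $n$, so $\mu\ge g/n$, and our bound is smaller than (\ref{eq.old}) by a factor of order at least $n$. Our networks have the same $n+g+2$ vertices as those of \cite{Vaz}, and we obtain both of its proofs of infeasibility. The only results used without proof are the max-flow min-cut theorem, the minimax theorem, and rounding by continued fractions.

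\subsection{Earlier algorithms for the game}

The algorithm of \cite{Vaz} first solves a Fisher market by the method of Devanur, Papadimitriou, Saberi and Vazirani \cite{DPSV}. One stage then lowers prices to decide feasibility, and another raises them to reach the solution. Both stages rest on balanced flows, and each has its own potential function and analysis.

The other combinatorial algorithm known to us is that of V\'egh \cite{Vegh}, who treats \ADNB\ as a concave generalized flow problem. He develops a scaling version of the Fat-Path algorithm \cite{GPT} for a penalized formulation. It maintains a pseudoflow, labels and a reserve at each node, and linearizes the gain functions at each scale. He then reduces the usual formulation to the penalized one and rounds to an exact solution. His algorithm also solves the nonsymmetric game, and it is faster than ours when $n$ and $g$ are comparable; our advantage over it is simplicity. Recently, Jiang, Li, Sidford and Zhang \cite{JLSZ} obtained faster high-accuracy approximations for such flow problems, using a randomized interior point method with dynamic data structures.

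\subsection{Averaging cuts over all tolerances}

Our algorithm keeps no flow or allocation from one phase to the next. It keeps a weight for each agent, and the weights determine the prices and budgets. For each tolerance $\lambda$, we let an agent buy the goods for which she is within $\lambda$ of being the highest bidder. One min-cut then gives the largest excess demand $W(\lambda)$ of a set of agents. We raise an agent's weight in proportion to the length of the range of tolerances at which she belongs to this set.

The analysis bounds the integral of $W$ from two sides. Lemma \ref{lem.step} shows that a step gains this integral, less a quadratic term. Lemma \ref{lem.levels} shows that the integral is large whenever much better weights exist. A proof of infeasibility counts as a much better weight vector, so feasibility needs no stage of its own.

Many of the ingredients are known. The budgets, the flow test for equilibrium and the spanning tree bound on denominators come from \cite{Vaz,DPSV}; we reprove what we need. The weights are the variables of Devanur's dual program, reported in \cite{Vaz}. Raising prices on over-demanded sets is the idea of \cite{DGS}, and nearly tight edges are used in Bertsekas's auction algorithm \cite{Ber}. Moving a dual solution along cuts, and splitting a change of potentials into level sets, are standard in cut canceling for minimum cost flows \cite{Has,EM,SIM}. Accumulating cuts over time is familiar from moat growing \cite{GW}. Our potential function is of Karmarkar's type \cite{Kar}, and rounding a close approximation to an exact equilibrium is done in \cite{Vegh,DM,CJS}.

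The closest method we know is that of van den Brand et al.\ \cite{BCK}, who reduce a Karmarkar-type potential on the dual of transshipment by minimum ratio cuts. We have not found the averaged step, or the two lemmas that analyze it, in earlier work.

\section{The Game and Its Weights}

Let $B$ be a set of $n$ agents and $G$ a set of $g$ goods, with one divisible unit of each. An \emph{allocation} is a vector $x\ge0$ with $\sum_i x_{ij}\le1$ for every good $j$. It gives agent $i$ the utility $v_i(x)=\sum_j u_{ij}x_{ij}$. Her disagreement utility is $c_i$. The game is \emph{feasible} if some allocation has $v_i(x)>c_i$ for all $i$. In that case, a \emph{solution} is such an allocation that maximizes
\begin{equation}\label{eq.cp}
\sum_{i\in B}\log\bigl(v_i(x)-c_i\bigr).
\end{equation}

The $u_{ij}$ and $c_i$ are nonnegative integers; for rational data, clear the denominators of each agent. We discard goods that nobody values, and assume that some good remains, since otherwise the game is infeasible. Logarithms are natural. Put
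\[
U=\max_{i,j}u_{ij},\qquad M=nU^n,\qquad L=\log(2gM)=n\log U+\log(2ng).
\]

For a vector $y\ge0$ of \emph{weights} on the agents, define
\[
p_j(y)=\max_{i\in B}u_{ij}y_i,\qquad h(y)=\sum_{j\in G}p_j(y)-\sum_{i\in B}c_iy_i .
\]
We call $p_j(y)$ the \emph{price} of good $j$, and we call the pair $(i,j)$ \emph{tight} if $u_{ij}y_i=p_j(y)$. Note that $h(\tau y)=\tau h(y)$ for $\tau\ge0$. We write $y>0$ if all weights are positive; all prices are then positive too.

\begin{lemma}\label{lem.dual}
For $y\ge0$, we have $h(y)=\max_x\sum_i y_i(v_i(x)-c_i)$, the maximum being over all allocations. If $y>0$, then $x$ attains the maximum iff it allocates every good fully and uses only tight pairs.
\end{lemma}

\begin{proof}
Good $j$ contributes $\sum_i u_{ij}y_ix_{ij}\le p_j(y)$ to $\sum_i y_iv_i(x)$. Equality holds if $j$ is fully allocated along tight pairs, and when $p_j(y)>0$ it holds only then.
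\end{proof}

The \emph{tight graph} of $y$ has as vertices the agents of positive weight and the goods of positive price. Its edges are the tight pairs among them. Each of its components contains an agent. For a component $K$, let $h_K(y)$ be the sum of the terms of $h(y)$ that belong to the goods and agents of $K$. Thus $h(y)=\sum_K h_K(y)$.

\begin{lemma}\label{lem.tree}
Let $K$ be a component with $k$ agents, and let $i$ be one of them. Then $D\,h_K(y)/y_i$ is an integer for some positive integer $D\le U^k$.
\end{lemma}

\begin{proof}
Root a spanning tree of $K$ at $i$. An agent $l\ne i$ with parent $j$ and grandparent $l'$ has $y_l=y_{l'}u_{l'j}/u_{lj}$. Let $D$ be the product of these $k-1$ denominators $u_{lj}$. Then $Dy_l/y_i$ is an integer for every agent $l$ of $K$. So is $Dp_j(y)/y_i$ for every good $j$ of $K$, because $p_j(y)=u_{lj}y_l$ for some such $l$.
\end{proof}

\section{From Weights to Equilibrium}\label{sec.net}

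Let $y>0$ and $p=p(y)$. Define the \emph{budget} of agent $i$ and the \emph{slack} of the pair $(i,j)$ by
\[
m_i=1+c_iy_i,\qquad \sigma_{ij}=1-\frac{u_{ij}y_i}{p_j}\in[0,1].
\]
For a \emph{tolerance} $\lambda\ge0$, the network $N_\lambda(y)$ has vertex set $B\cup G\cup\{s,t\}$. It has an edge $(s,i)$ of capacity $m_i$ for each agent, an edge $(j,t)$ of capacity $p_j$ for each good, and an edge $(i,j)$ of infinite capacity whenever $\sigma_{ij}\le\lambda$.

Suppose that the game is feasible. A solution $x^*$ exists by compactness, and its utility vector $v^*$ is unique because the logarithm is strictly concave. Define
\[
y_i^*=\frac1{v_i^*-c_i}.
\]

\begin{lemma}\label{lem.opt}
If the game is feasible, then:
\begin{enumerate}
\item[(a)] $h(y^*)=n$, and $\sum_i y_i/y_i^*\le h(y)$ for all $y\ge0$;
\item[(b)] every max-flow $f$ in $N_0(y^*)$ gives a solution $x_{ij}=f_{ij}/p_j(y^*)$;
\item[(c)] each $1/y_i^*$ is a fraction in $(0,gU]$ with denominator at most $M$.
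\end{enumerate}
\end{lemma}

\begin{proof}
As a function of the utilities, (\ref{eq.cp}) has gradient $y^*$ at $v^*$. Hence $x^*$ maximizes $\sum_i y_i^*(v_i(x)-c_i)$, and the maximum is $n$. Both parts of (a) now follow from Lemma \ref{lem.dual}.

Let $p$ and $m$ be the prices and budgets at $y^*$. By the same lemma, $x^*$ allocates every good fully along tight pairs. So the flow $p_jx_{ij}^*$ in $N_0(y^*)$ sends $p_j$ through good $j$, and $y_i^*v_i^*=m_i$ through agent $i$. It saturates all edges at $s$ and $t$, and therefore every max-flow does. The vector $x$ in (b) is thus an allocation with $y_i^*v_i(x)=m_i$, that is, $v(x)=v^*$.

This flow also shows that in a component $K$ of the tight graph of $y^*$, the total price equals the total budget. Hence $h_K(y^*)=k$, the number of agents in $K$. By Lemma \ref{lem.tree}, for each agent $i$ of $K$ the number $kD/y_i^*$ is an integer, with $kD\le M$. Finally, $1/y_i^*\le v_i^*\le gU$.
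\end{proof}

In (b), agent $i$ spends her whole budget on goods with the best ratio of utility to price, and this ratio is $1/y_i^*$. So $p(y^*)$ is the equilibrium price vector of the flexible budget market of \cite{Vaz}.

\section{Proving Infeasibility}

Call $z$ a \emph{certificate} if $z\ge0$, $z\ne0$ and $h(z)\le0$.

\begin{lemma}\label{lem.cert}
The game is infeasible iff it has a certificate.
\end{lemma}

\begin{proof}
By the minimax theorem and Lemma \ref{lem.dual},
\[
\max_x\min_i\bigl(v_i(x)-c_i\bigr)=\min\Bigl\{h(z): z\ge0,\ \sum_i z_i=1\Bigr\}. \qedhere
\]
\end{proof}

A certificate yields both proofs of infeasibility of \cite{Vaz}. First, after scaling to $\sum_i z_i=1$, the pair $(z,p(z))$ is a dual solution showing that the LP on the left side above has value at most zero. Second, Devanur's dual of (\ref{eq.cp}) minimizes $\sum_j q_j-\sum_i c_iy_i-\sum_i\log y_i$ subject to $q_j\ge u_{ij}y_i$. Along the feasible ray $y=\mathbf1+\tau z$, $q=p(\mathbf1)+\tau p(z)$, its value is $h(\mathbf1)+\tau h(z)-\sum_i\log(1+\tau z_i)$, which tends to $-\infty$.

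The next lemma turns an approximate certificate into an exact one, by the usual device of moving to a vertex.

\begin{lemma}\label{lem.purify}
Given a rational $y\ge0$ with $h(y)<\max_i y_i/M$, a certificate can be found in polynomial time, with no max-flow computation.
\end{lemma}

\begin{proof}
Scale $y$ so that $\max_i y_i=1$. Suppose that a component $K$ of the tight graph has no agent of weight $1$. Multiply the weights in $K$ by a factor $\tau$. As $\tau$ moves up or down from $1$, eventually a weight in $K$ reaches $1$, or a tight edge joins $K$ to another component, or $\tau=0$ and $K$ disappears. Until then, the prices in $K$ are multiplied by $\tau$ and the other prices stay fixed, so $h$ is affine in $\tau$. Move to the first such event in a direction in which $h$ does not increase. This reduces the number of components with no agent of weight $1$.

After at most $n$ moves, we reach $z\ne0$ with $h(z)<1/M$ and an agent of weight $1$ in every component. By Lemma \ref{lem.tree}, $h(z)=\sum_K h_K(z)$ is a fraction with denominator at most $U^n\le M$. Hence $h(z)\le0$.

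After each move, every component has an agent whose weight is $1$ or has never been moved. This weight determines the others along a spanning tree, so all numbers have polynomial size.
\end{proof}

\section{The Algorithm}\label{sec.alg}

Call $y$ \emph{normalized} if $y>0$ and $h(y)=n$. Write $m(S)$ and $p(T)$ for sums of budgets and prices over sets. The condition $h(y)=n$ says that $m(B)=p(G)$.

Fix a normalized $y$. For $S\subseteq B$ and $\lambda\ge0$, let $\Gamma_\lambda(S)$ be the set of goods $j$ with $\sigma_{ij}\le\lambda$ for some $i\in S$. The largest \emph{excess demand} at tolerance $\lambda$ is
\[
W(\lambda)=\max_{S\subseteq B}\ \bigl(m(S)-p(\Gamma_\lambda(S))\bigr)\ \ge\ 0 .
\]
Among the cuts of $N_\lambda(y)$ that have exactly the agents of $S$ on the source side, the smallest has capacity $m(B)-m(S)+p(\Gamma_\lambda(S))$. So one max-flow computation gives $W(\lambda)$ and a maximizing set $S_\lambda$.

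The network changes only when $\lambda$ reaches a slack. There are at most $ng$ distinct slacks, and $0$ is one of them. We compute $S_\lambda$ at each slack and keep the same set until the next one. Thus $ng$ max-flow computations give $W(\lambda)$ and $S_\lambda$ for all $\lambda\ge0$.

The function $W$ is a nonincreasing, right-continuous step function. Also $W(1)=0$, because $m(B)=p(G)$. Define
\[
I(\tau)=\int_0^\tau W(\lambda)\,d\lambda,\qquad
\eta=\min\{\lambda\ge0: W(\lambda)\le n\lambda\},\qquad
\Delta=I(\eta)-\frac{n\eta^2}2 .
\]
Then $I$ is concave and $\eta\le1$. We call $\Delta$ the \emph{gain} at $y$. Since $W(\lambda)-n\lambda$ is positive exactly on $[0,\eta)$,
\begin{equation}\label{eq.gain}
I(\tau)\le\Delta+\frac{n\tau^2}2\qquad\text{for all }\tau\ge0 .
\end{equation}

The algorithm uses two constants,
\[
\eps=\frac1{200\,n\,g^2U^2M^4},\qquad \delta=\frac{\eps}{2gU}.
\]
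The first tells it when to stop. The second serves only to keep the numbers short.

\bigskip
\noindent\fbox{\begin{minipage}{0.96\textwidth}
\textbf{Algorithm 1.} Start with $y=(1,\dots,1)$ and repeat the following steps.
\begin{enumerate}
\item If $h(y)<\max_i y_i/M$, output ``infeasible'' with the certificate of Lemma \ref{lem.purify}, and halt.
\item Normalize: $y\leftarrow ny/h(y)$.
\item Compute the sets $S_\lambda$ and the numbers $\eta$ and $\Delta$.
\item If $\Delta\le\eps$, replace each $1/y_i$ by the fraction of denominator at most $M$ at distance less than $1/(2M^2)$ from it. Find a max-flow $f$ in $N_0(y)$, output the prices $p(y)$ and the allocation $x_{ij}=f_{ij}/p_j(y)$, and halt.
\item Let $d_i$ be the total length of $\{\lambda\in[0,\eta): i\in S_\lambda\}$. Replace each $y_i$ by $y_i(1+d_i)$, rounded up to a multiple of $\delta$.
\end{enumerate}
\end{minipage}}
\bigskip

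Step 4 uses the following fact \cite[Section 6.1]{Sch}. For a rational $\alpha$, at most one fraction with denominator at most $M$ is at distance less than $1/(2M^2)$ from $\alpha$. If there is one, the continued fraction expansion of $\alpha$ finds it in polynomial time. We will show that it exists whenever Step 4 asks for it.

\section{Running Time Analysis}

A \emph{phase} is a pass through the loop that reaches Step 2. In this section $y$ is the normalized vector of a phase, and $p$, $m$, $\sigma$, $W$, $I$ and $\Delta$ refer to $y$. The potential function is
\[
\Phi(y)=\sum_{i\in B}\log y_i .
\]

\subsection{A phase earns its gain}

\begin{lemma}\label{lem.step}
From a phase with gain $\Delta$ to the next phase, $\Phi$ increases by at least $\Delta/2$.
\end{lemma}

\begin{proof}
Let $e_j$ be the total length of $\{\lambda\in[0,\eta): j\in\Gamma_\lambda(S_\lambda)\}$. Integrating the equation $W(\lambda)=m(S_\lambda)-p(\Gamma_\lambda(S_\lambda))$ gives
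\[
\sum_i m_id_i-\sum_j p_je_j=I(\eta).
\]
If $i\in S_\lambda$ and $\lambda\ge\sigma_{ij}$, then $j\in\Gamma_\lambda(S_\lambda)$. Hence $e_j\ge d_i-\sigma_{ij}$ for every pair, and
\[
u_{ij}y_i(1+d_i)=p_j(1-\sigma_{ij})(1+d_i)\le p_j(1+d_i-\sigma_{ij})\le p_j(1+e_j).
\]
So the vector $y'$ produced by Step 5 has $p_j(y')\le p_j(1+e_j)+U\delta$ and $y_i'\ge y_i(1+d_i)$. Since $c_iy_i=m_i-1$,
\[
h(y')-n\ \le\ \sum_j p_je_j-\sum_i(m_i-1)d_i+gU\delta\ =\ \sum_i d_i-I(\eta)+\frac\eps2 .
\]
There is a next phase, so $h(y')>0$ and $\Delta>\eps$. We use $\log(1+d_i)\ge d_i-d_i^2/2$, $\log\alpha\le\alpha-1$ and $d_i\le\eta$. The increase in $\Phi$ is
\begin{align*}
\sum_i\log\frac{y_i'}{y_i}-n\log\frac{h(y')}n
&\ \ge\ \sum_i\Bigl(d_i-\frac{d_i^2}2\Bigr)-\bigl(h(y')-n\bigr)\\
&\ \ge\ I(\eta)-\frac{n\eta^2}2-\frac\eps2\ \ge\ \frac\Delta2 . \qedhere
\end{align*}
\end{proof}

\subsection{The gain is small only near the solution}

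\begin{lemma}\label{lem.levels}
Let $z\ge0$ and $z\ne0$. Put $r_i=z_i/y_i$, $R=\max_i r_i$,
\[
A=\frac{\sum_i r_i-h(z)}R\qquad\text{and}\qquad a=\frac{R-\min_i r_i}R .
\]
Then $A\le4n\Delta+a^2/8$.
\end{lemma}

\begin{proof}
Number the agents so that $R=r_1\ge\dots\ge r_n$, and let $\rho_j=p_j(z)/p_j$. For every pair,
\begin{equation}\label{eq.rho}
\rho_j\ \ge\ \frac{u_{ij}z_i}{p_j}\ =\ (1-\sigma_{ij})r_i\ \ge\ r_i-\sigma_{ij}R .
\end{equation}
Since $m_ir_i=r_i+c_iz_i$, we have
\[
RA=\sum_i m_ir_i-\sum_j p_j\rho_j
=\int_0^\infty\Bigl(m(\{i: r_i\ge\theta\})-p(\{j:\rho_j\ge\theta\})\Bigr)\,d\theta .
\]
We bound the integrand in three ranges.
\begin{itemize}
\item Let $\theta\le r_n$. Every good has a pair of slack $0$, so $\rho_j\ge r_n$ by (\ref{eq.rho}). The integrand is $m(B)-p(G)=0$.
\item Let $r_{k+1}<\theta\le r_k$, and put $\lambda=(r_k-\theta)/R$. The set of agents is $S=\{1,\dots,k\}$. By (\ref{eq.rho}), every $j\in\Gamma_\lambda(S)$ has $\rho_j\ge r_k-\lambda R=\theta$. The integrand is therefore at most $W(\lambda)$.
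\item Let $\theta>R$. The set of agents is empty, so the integrand is at most $0$.
\end{itemize}
Integrate and divide by $R$. Then use the concavity of $I$ twice, with $I(0)=0$, and finally (\ref{eq.gain}):
\[
A\ \le\ \sum_{k=1}^{n-1}I\Bigl(\frac{r_k-r_{k+1}}R\Bigr)\ \le\ n\,I\Bigl(\frac an\Bigr)\ \le\ 4n\,I\Bigl(\frac a{4n}\Bigr)\ \le\ 4n\Delta+\frac{a^2}8 . \qedhere
\]
\end{proof}

\begin{lemma}\label{lem.small}
If $\Delta<1/(32n)$, then the game is feasible,
\[
\Phi(y^*)-\Phi(y)\le16n\Delta,\qquad\text{and}\qquad
\Bigl|\frac{y_i^*}{y_i}-1\Bigr|\le\sqrt{32n\Delta}\quad\text{for all } i.
\]
\end{lemma}

\begin{proof}
A certificate $z$ would have $A\ge1$ and $a\le1$, contradicting Lemma \ref{lem.levels}. So the game is feasible, by Lemma \ref{lem.cert}.

Now take $z=y^*$. Lemma \ref{lem.opt}(a) gives $h(z)=n$ and $\sum_i1/r_i\le n$. Hence
\[
RA=\sum_i r_i-n\ \ge\ \sum_i\Bigl(r_i+\frac1{r_i}-2\Bigr)=\sum_i\frac{(r_i-1)^2}{r_i}.
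\]
Therefore $|r_i-1|\le R\sqrt A$ for all $i$, and so $a\le2\sqrt A$. Lemma \ref{lem.levels} now gives $A\le4n\Delta+A/2$, that is, $A\le8n\Delta<1/4$. It follows that $R-1\le R/2$, so $R\le2$. Consequently $|r_i-1|\le2\sqrt A\le\sqrt{32n\Delta}$, and
\[
\Phi(y^*)-\Phi(y)=\sum_i\log r_i\le\sum_i(r_i-1)=RA\le16n\Delta . \qedhere
\]
\end{proof}

\subsection{Counting the phases}

\begin{lemma}\label{lem.count}
Algorithm 1 has $O(n^2L)$ phases.
\end{lemma}

\begin{proof}
It suffices to count the phases that are followed by another phase. The first phase has $y_i=n/h(\mathbf1)\ge1/(gU)$. Every phase has $y_i\le nM$, because the test in Step 1 failed and is invariant under scaling. So $\Phi$, which only increases, increases by at most $n\log(ngUM)=O(nL)$ in total. By Lemma \ref{lem.step}, only $O(n^2L)$ of the phases have $\Delta\ge1/(32n)$.

If some phase has $\Delta<1/(32n)$, then the game is feasible. Let $E=\Phi(y^*)-\Phi(y)$. This quantity only decreases. It is nonnegative in every phase, since $-E\le\sum_i(y_i/y_i^*-1)\le0$ by Lemma \ref{lem.opt}(a).

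Consider a phase with $\Delta<1/(32n)$ that is followed by another. It has $E\le16n\Delta<1/2$ by Lemma \ref{lem.small}, and it reduces $E$ by at least $\Delta/2$. So it starts with $\eps/2<E<1/2$ and multiplies $E$ by at most $1-1/(32n)$. There are at most $1+32n\log(1/\eps)=O(nL)$ such phases.
\end{proof}

\begin{theorem}\label{thm.main}
Algorithm 1 decides whether an instance of \ADNB\ is feasible. It outputs an exact solution and equilibrium prices if it is, and a certificate if it is not. It runs in polynomial time and makes
\[
O\bigl(n^3g\,(n\log U+\log(2ng))\bigr)
\]
max-flow computations, on networks with $n+g+2$ vertices.
\end{theorem}

\begin{proof}
A phase makes at most $ng+1$ max-flow computations, so Lemma \ref{lem.count} gives the bound. If the algorithm halts in Step 1, its output is correct by Lemmas \ref{lem.cert} and \ref{lem.purify}.

Otherwise it reaches Step 4 with $\Delta\le\eps<1/(32n)$. By Lemmas \ref{lem.small} and \ref{lem.opt}(c), the game is feasible and
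\[
\Bigl|\frac1{y_i}-\frac1{y_i^*}\Bigr|=\frac1{y_i^*}\,\Bigl|\frac{y_i^*}{y_i}-1\Bigr|\le gU\sqrt{32n\eps}=\frac2{5M^2}<\frac1{2M^2}.
\]
Since $1/y_i^*$ has denominator at most $M$, the rounding turns $y$ into $y^*$. The output is then correct by Lemma \ref{lem.opt}(b).

It remains to bound the size of the numbers. Each pass starts with $y=\delta Y$ for an integer vector $Y$. Its entries have $O(L)$ bits, because normalized weights are at most $nM$ and $d_i\le1$. After Step 2 we have $y=nY/h(Y)$, where $h(Y)$ is a positive integer of $O(L)$ bits. The finite capacities are multiples of $1/h(Y)$, and they are at most $m(B)=p(G)\le ngUM$. So the capacities, the slacks, the values of $W$, and $\eta$ are fractions of $O(L)$ bits. Finally, $\Delta$ and each $d_i$ are sums of $O(ng)$ fractions of $O(L)$ bits.
\end{proof}

\section{Postmortem: Why Does One Stage Suffice?}

Budgets in \ADNB\ grow with prices. If an agent's current bundle is worth less to her than $c_i$, then raising prices increases her unspent money. An algorithm that measures progress by unspent money must therefore first bring every agent above $c_i$. This is the task of Stage I in \cite{Vaz}.

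The potential $\Phi$ does not refer to an allocation, so it makes sense before feasibility is known. Lemma \ref{lem.step} does not use feasibility, and Lemma \ref{lem.levels} holds for every comparison vector $z$. The two cases differ only in whether we compare with a certificate or with $y^*$.

A second obstacle is that a nearly tight pair can stop a price increase almost at once. In \cite{DPSV,Vaz}, balanced flows ensure progress in spite of such stops. Here a pair $(i,j)$ is ignored only by the cuts with $\lambda<\sigma_{ij}$. These cuts have total length at most $\sigma_{ij}$, which is the room that the pair has. So no pair stops the step.

\section{Discussion}

Our analysis uses the fact that all the logarithms in (\ref{eq.cp}) have the same coefficient. We do not obtain a polynomial bound for the nonsymmetric game with coefficients written in binary, which is solved in \cite{Vegh}. It would be interesting to know whether averaged cuts give an equally short proof there.

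Like the algorithms of \cite{Vaz,Vegh}, Algorithm 1 is not strongly polynomial. We also do not know whether a phase needs all $ng$ tolerances, or whether a few well-chosen ones would give a comparable gain.

\end{document}
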